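\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}

\title[Ground states for a critical system: a short proof]{A short proof of the existence of positive ground states for a critical Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of d'Avenia and Mederski on positive ground states of the Dirichlet problem for
\[
-\Delta u=\lambda u+u^{2^*-2}v,\qquad -\Delta v=\mu v^{2^*-1}+u^{2^*-1}
\]
in a bounded domain of $\R^N$, $N\ge4$. The proof covers the whole stated range of parameters apart from the endpoint $N=6$, $\mu=1$. At that endpoint we show that the original statement is false in every bounded domain: ground states exist above a positive threshold for $\lambda$, and not below it.
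\end{abstract}

\maketitle

\section{Introduction}

Since the work of Brezis and Nirenberg \cite{BN} it has been known that a linear term can restore the compactness lost at the critical Sobolev exponent. This mechanism has been extended to many elliptic systems of gradient type (see, for instance, \cite{ADM,BM,G,MS}). This note concerns the system
\begin{equation}\label{eq}\tag{$\mathcal P$}
\begin{cases}
-\Delta u=\lambda u+u^{p-2}v&\hbox{in }\Omega,\\
-\Delta v=\mu v^{p-1}+u^{p-1}&\hbox{in }\Omega,\\
u>0,\ v>0&\hbox{in }\Omega,\\
u=v=0&\hbox{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $N\ge4$, $p=2^*=2N/(N-2)$ and $\mu\ge0$. It was studied by d'Avenia and Mederski \cite{DM}, following the work \cite{AD} on a variant with $\mu=0$.

Solutions are understood weakly in $H:=H^1_0(\Omega)\times H^1_0(\Omega)$. The energy functional is
\[
\J(u,v)=\frac12\|\nabla u\|_2^2-\frac\lambda2\|u\|_2^2+\frac{1}{2(p-1)}\|\nabla v\|_2^2-\frac{\mu}{p(p-1)}\|v\|_p^p-\frac1{p-1}\int_\Omega|u|^{p-1}v,
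\]
where $\|\cdot\|_q$ is the $L^q$ norm. As in \cite{DM}, a \emph{ground state} is a solution of \eqref{eq} at which $\J$ attains its infimum over the Nehari set
\[
\cN:=\Big\{(u,v)\in H\setminus\{(0,0)\}\;\Big|\;
\|\nabla u\|_2^2-\lambda\|u\|_2^2=\int_\Omega|u|^{p-1}v=\|\nabla v\|_2^2-\mu\|v\|_p^p\Big\}.
\]
Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$, and set
\[
g_N(m):=\frac{p\,m^{p-1}}{(1+(p-1)m^2)^{p/2}-1}\quad(m>0),
\qquad
\mathbb I_N:=
\begin{cases}
[0,\sqrt6/9]&\hbox{if }N=4,\\
[0,\mu^*]&\hbox{if }N=5,\\
[0,1]&\hbox{if }N=6,\\
[0,+\infty)&\hbox{if }N\ge7,
\end{cases}
\]
where $\mu^*:=\max g_5$. The maximum exists because $g_5$ tends to $0$ at $0$ and at $+\infty$. It is the constant introduced implicitly in \cite{DM} (see Remark \ref{RemMu}). We prove the following.

\begin{Th}\label{MainTh}
Let $\mu\in\mathbb I_N$ with $(N,\mu)\ne(6,1)$. Then \eqref{eq} has a ground state for every $\lambda\in(0,\lambda_1(\Omega))$.
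\end{Th}

This is \cite[Theorem 1.1]{DM}, except that the pair $(N,\mu)=(6,1)$ is allowed there. Theorem \ref{ThNon} below shows that this pair has to be excluded.

The proof in \cite{DM} determines the ground states of a limit system in $\R^N$, dimension by dimension. It then compares Mountain Pass and Nehari levels, analyses Palais--Smale sequences, and introduces a second functional to obtain positivity. We instead maximize one homogeneous quotient.

This general scheme is not new. It is the one of \cite[Section 1]{BN}, developed for systems with homogeneous nonlinearities by de Morais Filho and Souto \cite{MS}, Amster, De N\'apoli and Mariani \cite{ADM}, Barbosa and Montenegro \cite{BM} and Gluck \cite{G}. From these works comes the idea of testing along a direction that maximizes the critical potential on a sphere. The closest general statement we know is \cite[Theorem 1.3]{G}. It assumes that the potential is positive away from the origin, which fails for \eqref{eq}, and it gives a nontrivial solution rather than a positive one.

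We also shorten both analytic steps of the scheme. The strict inequality between levels is usually obtained from asymptotic expansions of a cut-off instanton. In Section \ref{SecLimit} we subtract a constant from the instanton instead, so that convexity and monotone convergence suffice. Compactness is usually obtained from concentration-compactness or from a Brezis--Lieb lemma for the coupled nonlinearity. In Section \ref{SecMain} it follows from a single application of Fatou's lemma. Apart from textbook facts, the proof of Theorem \ref{MainTh} uses only the Aubin--Talenti form of the Sobolev inequality.

Section \ref{SecNon}, which is not needed for Theorem \ref{MainTh}, treats the excluded pair.

\begin{Th}\label{ThNon}
Let $N=6$ and $\mu=1$.
\begin{enumerate}
\item\label{n1} If $\Omega$ is a ball of radius $R$ and $0<\lambda\le R^{-2}$, then \eqref{eq} has no solution.
\item\label{n2} For every bounded domain $\Omega$ there is $\lambda_*\in(0,\lambda_1(\Omega))$ such that \eqref{eq} has a ground state if $\lambda\in(\lambda_*,\lambda_1(\Omega))$ and has none if $\lambda\in(0,\lambda_*)$.
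\end{enumerate}
\end{Th}

We make no claim for $\lambda=\lambda_*$. The argument of \cite{DM} breaks down in Lemma 3.2 of that paper, which needs a ground state of the limit system with nonzero first component. For $N=6$ that component carries the factor $\sqrt{1-\mu}$ (see \cite[Theorem 2.11]{DM}).

Throughout, the letter $C$ is used for positive constants whose value is irrelevant.

\section{The limit level}\label{SecLimit}

Let $S$ be the best constant in the Sobolev inequality $S\|w\|_p^2\le\|\nabla w\|_2^2$ on $\mathcal D^{1,2}(\R^N)$. By \cite{Aub,Tal}, for a suitable $c>0$ the instanton
\[
U(x)=c\,(1+|x|^2)^{-(N-2)/2}
\]
satisfies $\|U\|_p=1$ and $\|\nabla U\|_2^2=S$.

On $\R^2$ we consider a norm $\rho$ and a $p$-homogeneous $C^1$ function $F$, given by
\[
\rho(s,t):=\big((p-1)s^2+t^2\big)^{1/2},\qquad F(s,t):=p|s|^{p-1}t+\mu|t|^p.
\]
The role of the limit system is played by the number
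\[
\Lambda_\infty:=MS^{-p/2},\qquad\hbox{where }M:=\max_{\rho=1}F>0.
\]
The restriction on $\mu$ enters only through the next lemma.

\begin{Lem}\label{LemMax}
If $\mu\in\mathbb I_N$ and $(N,\mu)\neq(6,1)$, then the maximum $M$ is attained at a point $(s,t)$ with $s\ne0$.
\end{Lem}

\begin{proof}
Since $F(0,\pm1)=\mu$, it suffices to find $m>0$ with $F(m,1)\ge\mu\rho(m,1)^p$, that is, with $g_N(m)\ge\mu$. For $N=4$ we have $g_4(m)=4m/(9m^2+6)$, so $g_4(\sqrt{2/3})=\sqrt6/9$. For $N=5$ we take a maximum point of $g_5$. For $N\ge6$ we take $m$ small: as $m\to0^+$ we have $g_N(m)\sim\frac{2}{p-1}m^{p-3}$, which tends to $1>\mu$ if $N=6$ and to $+\infty$ if $N\ge7$.
\end{proof}

The following inequality is \cite[Lemma 1.1]{BN}. We prove it using the $H^1_0$-projection of the instanton (cf.\ \cite{Rey}) on a concentric ball, which is simply $U$ minus a constant.

\begin{Lem}\label{LemBN}
For every $\kappa>0$ there is a nonnegative $w\in H^1_0(\Omega)$ such that
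\[
\|\nabla w\|_2^2-\kappa\|w\|_2^2<S\|w\|_p^2.
\]
\end{Lem}

\begin{proof}
After a translation, $B_r(0)\subset\Omega$ for some $r>0$. For $\eps>0$, the function $W_\eps:=(U-c\,\eps^{N-2})_+$ is supported in $B_{1/\eps}(0)$, and $\|\nabla W_\eps\|_2^2\le S$. Since $\|W_\eps\|_p\le1$, the function $t\mapsto t_+^p$ is convex and $U^{p-1}\in L^1(\R^N)$, we have
\[
\|W_\eps\|_p^2\ge\|W_\eps\|_p^p\ge\int_{\R^N}\big(U^p-pc\,\eps^{N-2}U^{p-1}\big)=1-C\eps^{N-2}.
\]
Hence $w(x):=(r\eps)^{-(N-2)/2}W_\eps(x/(r\eps))$ belongs to $H^1_0(\Omega)$ and satisfies
\[
\|\nabla w\|_2^2-S\|w\|_p^2-\kappa\|w\|_2^2\le\eps^2\big(C\eps^{N-4}-\kappa r^2\|W_\eps\|_2^2\big).
\]
As $\eps\downarrow0$, $\|W_\eps\|_2^2$ increases to $\int_{\R^N}U^2$, which is positive, and infinite if $N=4$. So the right-hand side is negative for small $\eps$.
\end{proof}

\begin{Rem}\label{RemMu}
We check that our $\mu^*$ is the constant of \cite{DM}. If $\Omega=\R^N$, $\lambda=0$ and $\mu>0$, the maximum of $\J$ on the ray through $(mU,U)$, $m\ge0$, equals
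\[
\frac{S^{N/2}}{N(p-1)}\left(\frac{\rho(m,1)^p}{F(m,1)}\right)^{(N-2)/2}.
\]
In \cite[Theorem 2.10]{DM}, where $N=5$, the constant $\mu^*$ is a value of $\mu$ for which the least of these levels is reached both at $m=0$ and at some $m>0$. This says that $g_5\le\mu^*$ with equality somewhere, that is, $\mu^*=\max g_5$.
\end{Rem}

\section{Positive ground states for \eqref{eq}}\label{SecMain}

Let $\lambda\in(0,\lambda_1(\Omega))$ and $\mu\ge0$. For $z=(u,v)\in H$ we put
\[
\|z\|^2:=(p-1)\big(\|\nabla u\|_2^2-\lambda\|u\|_2^2\big)+\|\nabla v\|_2^2,
\qquad
\Phi(z):=\int_\Omega F(z).
\]
Then $\|\cdot\|$ is an equivalent Hilbert norm on $H$, $\Phi$ is of class $C^1$, and $(p-1)\J(z)=\frac12\|z\|^2-\frac1p\Phi(z)$. The two equations defining $\cN$ give
\begin{equation}\label{Nehari}
\|z\|^2=\Phi(z)\quad\hbox{and}\quad\J(z)=\frac{\|z\|^2}{N(p-1)}\qquad\hbox{for }z\in\cN.
\end{equation}
By the triangle inequality in $L^{p/2}(\Omega)$ and the Sobolev inequality,
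\begin{equation}\label{Sob}
S\|\rho(z)\|_p^2\le S\big((p-1)\|u\|_p^2+\|v\|_p^2\big)\le\|z\|^2+(p-1)\lambda\|u\|_2^2.
\end{equation}
Since $F\le M\rho^p$, it follows that
\[
\Lambda:=\sup_{z\in H\setminus\{0\}}\frac{\Phi(z)}{\|z\|^p}<+\infty.
\]

\begin{Prop}\label{PropMain}
If $\Lambda>\Lambda_\infty$, then $\Lambda$ is attained and \eqref{eq} has a ground state.
\end{Prop}

\begin{proof}
Take $z_n\in H$ with $\|z_n\|=1$ and $\Phi(z_n)\to\Lambda$. Along a subsequence, $z_n\to z=(u,v)$ weakly in $H$, strongly in $L^2\times L^2$ and a.e. With $\theta:=\|z\|^2\in[0,1]$ we have $\|z_n-z\|^2\to1-\theta$, so \eqref{Sob} gives
\[
\limsup_n\|\rho(z_n-z)\|_p^p\le S^{-p/2}(1-\theta)^{p/2}\le S^{-p/2}(1-\theta).
\]
Fix $K>M$ such that $KS^{-p/2}<\Lambda$. There is $C$ such that $M(a+b)^p\le Ka^p+Cb^p$ for all $a,b\ge0$: distinguish the cases $b\le\eta a$ and $b>\eta a$, where $M(1+\eta)^p=K$. Therefore the functions
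\[
K\rho(z_n-z)^p+C\rho(z)^p-F(z_n)
\]
are nonnegative. They converge a.e.\ to $C\rho(z)^p-F(z)$. By Fatou's lemma and the bound $\Phi(z)\le\Lambda\theta^{p/2}\le\Lambda\theta$,
\[
\Lambda\le\Phi(z)+K\liminf_n\|\rho(z_n-z)\|_p^p\le\Lambda\theta+KS^{-p/2}(1-\theta).
\]
Since $KS^{-p/2}<\Lambda$, this forces $\theta=1$. Thus $z_n\to z$ in $H$ and $z$ attains $\Lambda$.

Replacing $(u,v)$ by $(|u|,|v|)$ preserves the norm and does not decrease $\Phi$, so we may assume $u,v\ge0$. We multiply $z$ by a positive constant so that $\Lambda\|z\|^{p-2}=1$. The nonnegative functional $y\mapsto\Lambda\|y\|^p-\Phi(y)$ vanishes at $z$, hence so does its derivative. This reads $\Phi'(z)=p\langle z,\cdot\rangle$, that is, $\J'(z)=0$. In particular $z\in\cN$, and $z$ solves the two equations of \eqref{eq}.

By \eqref{Sob} we have $\Phi(0,v)\le\Lambda_\infty\|(0,v)\|^p$, so $u\not\equiv0$. The second equation then gives $v\not\equiv0$. Both functions are nonnegative and weakly superharmonic, hence positive by the strong maximum principle \cite[Theorem 8.19]{GT}.

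Finally, every $y\in\cN$ satisfies $\|y\|^2=\Phi(y)\le\Lambda\|y\|^p$. Hence $\|y\|\ge\|z\|$, and $\J(y)\ge\J(z)$ by \eqref{Nehari}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTh}]
Take $(s,t)$ from Lemma \ref{LemMax}, and $w$ from Lemma \ref{LemBN} with $\kappa=(p-1)\lambda s^2>0$. For $z=(sw,tw)$ we have
\[
\|z\|^2=\|\nabla w\|_2^2-\kappa\|w\|_2^2<S\|w\|_p^2,\qquad\Phi(z)=M\|w\|_p^p.
\]
Thus $\Lambda>MS^{-p/2}=\Lambda_\infty$, and Proposition \ref{PropMain} applies.
\end{proof}

\begin{Rem}
The splitting of $z_n$ in Proposition \ref{PropMain} follows Lieb's argument in \cite[Lemma 1.2]{BN}, and the elementary inequality is of the kind used to prove the Brezis--Lieb lemma \cite{BL}. That lemma itself is not needed, because only an upper bound for $\Phi(z_n)$ matters and the gap $\Lambda>\Lambda_\infty$ lets us fix $K$ once and for all. For the same reason the sign changes of $F$ are harmless.
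\end{Rem}

\section{Nonexistence result}\label{SecNon}

In this section $N=6$ and $\mu=1$, so $p=3$ and the equations are
\begin{equation}\label{six}
-\Delta u=\lambda u+uv,\qquad-\Delta v=v^2+u^2.
\end{equation}
The unit ball $B\subset\R^6$ has $|B|=\pi^3/6$ and $|\partial B|=\pi^3$. Moreover $S=6\pi(16/15)^{1/3}>6\pi$ by \cite{Aub,Tal}. The identities behind \eqref{cross} and \eqref{Poho} below also appear in \cite[Section 4]{DM}, where they are used for $\lambda\le0$.

\begin{proof}[Proof of (\ref{n1}) of Theorem \ref{ThNon}]
The change of unknowns $(u,v)\mapsto R^2(u,v)(R\,\cdot)$ replaces $\lambda$ by $\lambda R^2$, so we may assume $\Omega=B$ and $0<\lambda\le1$. Suppose that $(u,v)$ solves \eqref{eq}.

The function $h=u+v\in H^1_0(B)$ satisfies $-\Delta h=ah$ with $0\le a\le\lambda+h$, so $a\in L^{N/2}(B)$. By the Brezis--Kato theorem (\cite{BK}, see also \cite[Lemma B.3]{St}), an $H^1_0$ solution of such an equation lies in $L^q(B)$ for all $q<\infty$. The $L^q$ and Schauder estimates then give $u,v\in C^2(\overline B)$. We derive three inequalities.

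First, we test the equations in \eqref{six} with $v$ and $u$ respectively and subtract. This yields
\begin{equation}\label{cross}
\|u\|_3^3=\lambda\int_Buv\le\lambda\|u\|_2\|v\|_2.
\end{equation}

Second, every $f\in C^2(\overline B)$ vanishing on $\partial B$ satisfies the Rellich--Poho\v{z}aev identity
\[
\int_B(x\cdot\nabla f)\Delta f=2\|\nabla f\|_2^2+\frac12\int_{\partial B}(\partial_\nu f)^2.
\]
Let $P=\lambda u^2+u^2v+v^3/3$. By \eqref{six}, $\nabla P=-2\Delta u\,\nabla u-\Delta v\,\nabla v$, and so
\[
4\|\nabla u\|_2^2+2\|\nabla v\|_2^2+\int_{\partial B}\Big((\partial_\nu u)^2+\frac12(\partial_\nu v)^2\Big)=-\int_Bx\cdot\nabla P=6\int_BP.
\]
Testing \eqref{six} with $u$ and $v$ respectively gives $4\|\nabla u\|_2^2+2\|\nabla v\|_2^2=6\int_BP-2\lambda\|u\|_2^2$. Hence the boundary integral equals $2\lambda\|u\|_2^2$. Since $v^2\le-\Delta v$, we obtain
\begin{equation}\label{Poho}
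\|v\|_2^4\le\Big(\int_{\partial B}\partial_\nu v\Big)^2\le\pi^3\int_{\partial B}(\partial_\nu v)^2\le4\pi^3\lambda\|u\|_2^2.
\end{equation}

Third, for $\delta>0$ we test the first equation with $(u+\delta)^{1/3}-\delta^{1/3}$, which is at most $u^{1/3}$. We get
\[
\frac34\big\|\nabla\big((u+\delta)^{2/3}-\delta^{2/3}\big)\big\|_2^2\le\lambda\int_Bu^{4/3}+\int_Bu^{1/3}\,u\,v.
\]
On the left we use the Sobolev inequality and let $\delta\to0$. On the right we use H\"older's inequality, with exponents $6,3,2$ in the last term. The result is
\[
\frac34S\|u\|_2^{4/3}\le\lambda|B|^{1/3}\|u\|_2^{4/3}+\|u\|_2^{1/3}\|u\|_3\|v\|_2.
\]
Since $\frac34S-\lambda|B|^{1/3}>\frac92\pi-\pi>3\pi$, it follows that
\begin{equation}\label{third}
3\pi\|u\|_2\le\|u\|_3\|v\|_2.
\end{equation}

Cubing \eqref{third} and applying \eqref{cross} and then \eqref{Poho}, we arrive at
\[
27\pi^3\|u\|_2^3\le\|u\|_3^3\|v\|_2^3\le\lambda\|u\|_2\|v\|_2^4\le4\pi^3\lambda^2\|u\|_2^3.
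\]
This is impossible, because $u>0$ and $\lambda\le1$.
\end{proof}

\begin{proof}[Proof of (\ref{n2}) of Theorem \ref{ThNon}]
On the ellipse $2s^2+t^2=1$ we have $F(s,t)\le\frac32|t|-\frac12|t|^3\le1=F(0,1)$. Thus $\Lambda_\infty=S^{-3/2}$. Write $\Lambda=\Lambda(\lambda,\Omega)$, which is nondecreasing in both arguments, and define
\[
\lambda_*:=\inf\big\{\lambda\in(0,\lambda_1(\Omega))\;\big|\;\Lambda(\lambda,\Omega)>S^{-3/2}\big\}.
\]
Let $\varphi_1>0$ be a first eigenfunction and $z_\lambda=((\lambda_1(\Omega)-\lambda)^{-1/2}\varphi_1,\varphi_1)$. The norm $\|z_\lambda\|$ does not depend on $\lambda$, while $\Phi(z_\lambda)\to+\infty$ as $\lambda\uparrow\lambda_1(\Omega)$. So $\lambda_*<\lambda_1(\Omega)$, and Proposition \ref{PropMain} gives a ground state for every $\lambda\in(\lambda_*,\lambda_1(\Omega))$.

Next, let $B_R$ be a ball of radius $R$ containing $\Omega$. The H\"older and Sobolev inequalities give $\lambda_1(\Omega)\ge\lambda_1(B_R)\ge S|B_R|^{-1/3}>R^{-2}$. By part (\ref{n1}) and Proposition \ref{PropMain} applied in $B_R$,
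\[
\Lambda(R^{-2},\Omega)\le\Lambda(R^{-2},B_R)\le S^{-3/2}.
\]
Hence $\lambda_*\ge R^{-2}>0$.

Finally, suppose that $z=(u,v)$ is a ground state for some $\lambda\in(0,\lambda_*)$. For every nonzero $w\in H^1_0(\Omega)$, a positive multiple of $(0,w)$ lies in $\cN$, and its squared norm is $(\|\nabla w\|_2^2/\|w\|_3^2)^3$. The infimum of these numbers is $S^3$, because the best Sobolev constant does not depend on the domain. By \eqref{Nehari} we get $\Phi(z)=\|z\|^2\le S^3$, and so $\Phi(z)/\|z\|^3\ge S^{-3/2}$. Since $u>0$, replacing $\lambda$ by any $\lambda'\in(\lambda,\lambda_*)$ strictly increases this quotient. Then $\Lambda(\lambda',\Omega)>S^{-3/2}$, contrary to the definition of $\lambda_*$.
\end{proof}

\end{document}
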